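\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}

\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\C}{\mathbb C}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Imm}{Im}

\title{Digraph Laplacian spectra: The cycloid bound\\ and the horizontal edges of the 2005 polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The eigenvalues of standardized Laplacian matrices of order $n$ fill a region $\Lambda_n$ that contains the Agaev--Chebotarev polygon $S_n$. Chebotarev recently showed that $\Lambda_n$ crosses every edge of $S_n$ that is neither horizontal nor incident to $0$ or $1$. He asked what happens at the horizontal edges, and whether $\Lambda_n$ tends to the same cycloidal region $\cC$ as $S_n$. We answer both questions. For every even $n$, the largest imaginary part in $\Lambda_n$ is $\frac1n\cot\frac\pi n$. This completes the classification of the edges lying on $\partial\Lambda_n$ and gives a computer-free proof of $\Lambda_4=S_4$. For every $n$, the set $\Lambda_n\setminus\{0,1\}$ lies in the interior of $\cC$. Consequently, $\bigcup_n\Lambda_n=\bigcup_nS_n$, and the Hausdorff distance between $\Lambda_n$ and $\cC$ is at most $\frac1\pi-\frac1n\cot\frac\pi n$, with equality for even $n$. We also show that, for each fixed $m\ge1$, the excess of $\Lambda_n$ beyond the edge $[\lambda_m,\lambda_{m+1}]$ of $S_n$ has exact order $n^{-3}$.
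\end{abstract}

\section{Introduction}

The problem of locating the eigenvalues of digraph Laplacians with bounded arc weights is a variant of the eigenvalue problem for stochastic matrices studied by Dmitriev and Dynkin~\cite{DD} and solved by Karpelevi\v{c}~\cite{Kar}.

A \emph{Laplacian matrix} is a real square matrix whose rows sum to zero and whose off-diagonal entries are nonpositive. One of order $n$ is \emph{standardized} if these entries are at least $-\frac1n$. We write $\Lambda_n$ for the union of the spectra of the standardized Laplacians of order $n\ge2$. Agaev and Chebotarev~\cite{AC} showed that circulants realize every point of a polygon $S_n$ with upper vertices $0=\lambda_0,\lambda_1,\dots,\lambda_{n-1}=1$, and that $S_n$ converges to a region $\cC$ bounded by two cycloid arches. They conjectured that $\Lambda_n=S_n$.

Chebotarev~\cite{Che1} disproved the conjecture for all $n\ge5$. His theorem decides, for each edge of $S_n$, whether it lies on $\partial\Lambda_n$, with the exception of the two horizontal edges that occur for even $n$. For $n=4$ these edges were settled by Liu~\cite{Liu} and Marshall~\cite{Mar} with computer assistance. For even $n\ge6$, the available evidence consisted of second-order calculations near a circulant~\cite{Che1,Liu} and numerical searches for $n=6,8$~\cite{Che2}. It also remained unknown whether the conjecture holds in the limit. The outer bounds of~\cite{AC} tend to a rectangle, and the convergence $\Lambda_n\to\cC$ is posed as an open problem in both~\cite{Che1} and~\cite{Che2}.

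We solve these two problems. In Section~\ref{s:cycloid} we prove that
\[
\Lambda_n\subseteq\inter\cC\cup\{0,1\}\qquad\text{for every }n.
\]
No smaller set contains all the $\Lambda_n$, because the right-hand side equals $\bigcup_nS_n$. Thus the polygon conjecture becomes true once the order is allowed to grow: every eigenvalue of a standardized Laplacian is an eigenvalue of a circulant one. The proof first passes to a matrix whose eigenvector forms a convex polygon. It then averages the rows of the eigenvalue equation while a disk rolls around this polygon, and applies the isoperimetric inequality.

In Section~\ref{s:horizontal} we prove that
\[
\max_{\lambda\in\Lambda_n}\Imm\lambda=\frac1n\cot\frac\pi n\qquad\text{for every even }n,
\]
so the horizontal edges lie on $\partial\Lambda_n$. Here we split the halving segments of the components of an extremal eigenvector into $n/2$ trails. This reduces the claim to Pick's inequality in order $n/2$. Together, the two results give the exact Hausdorff distance
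\[
d_H(\Lambda_n,\cC)=\frac1\pi-\frac1n\cot\frac\pi n=\frac{\pi}{3n^2}+O(n^{-4})\qquad(n\text{ even}).
\]

Finally, we estimate the size of the violation (Section~\ref{s:size}). The digraphs of \cite[Theorem~6]{Che1} have an eigenvalue at distance of order $n^{-4}$ beyond $[\lambda_1,\lambda_2]$, while the computations in~\cite{Che2} suggest that the largest excess has order $n^{-3}$. We prove upper and lower bounds of order $n^{-3}$ for each fixed edge $[\lambda_m,\lambda_{m+1}]$, $m\ge1$. Uniformly in $m$, our upper bound is only $O(n^{-2})$.

\section{The polygon $S_n$ and the cycloidal region}\label{s:polygon}

We follow the notation of~\cite{AC,Che1}:
\[
\lambda_m=\frac1n\sum_{s=1}^m\bigl(1-e^{-2\pi is/n}\bigr),\qquad
S_n=\conv\{\lambda_m,\bar\lambda_m:0\le m\le n-1\}.
\]
The set $\Lambda_n$ is compact and closed under conjugation. By \cite[Theorems~1, 5 and~6]{AC},
\begin{equation}\label{e:known}
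S_n\subseteq\Lambda_n=1-\Lambda_n,\qquad
|\arg\lambda|\le\frac\pi2-\frac\pi n\quad\text{for }\lambda\in\Lambda_n\setminus\{0\}.
\end{equation}
We also use \emph{Pick's inequality}~\cite{Pick}: if a real matrix $(c_{jk})$ of order $N$ satisfies $|c_{jk}-c_{kj}|\le2g$ for all $j,k$, then its eigenvalues satisfy $|\Imm\lambda|\le g\cot\frac\pi{2N}$.

Let $\cC$ be the compact convex region bounded by the cycloid arch
\[
\frac1\pi\bigl(\beta-\sin\beta\cos\beta+i\sin^2\beta\bigr),\qquad0\le\beta\le\pi,
\]
and its conjugate. The outward normal of the arch at the parameter $\beta$ is $-e^{-i\beta}$. Put
\[
\varphi_\beta(x+iy)=|y|\sin\beta-x\cos\beta,\qquad
h(\beta)=\frac{\sin\beta-\beta\cos\beta}{\pi},\qquad
\kappa_n=\frac1\pi-\frac1n\cot\frac\pi n.
\]
Then $z\in\cC$ if and only if $\varphi_\beta(z)\le h(\beta)$ for all $\beta\in[0,\pi]$, and $z\in\inter\cC$ if and only if all these inequalities are strict.

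Let $0\le m\le n-2$, $p=m+1$, and $\beta=\pi p/n$. The edge $[\lambda_m,\lambda_{m+1}]$ also has the outward normal $-e^{-i\beta}$, and
\[
\varphi_\beta(\lambda_m)=\frac1n\sum_{s=1}^{m}\Bigl(\cos\bigl(\beta-\tfrac{2\pi s}n\bigr)-\cos\beta\Bigr)
=\frac1n\Bigl(\sin\beta\cot\frac\pi n-p\cos\beta\Bigr)=h(\beta)-\kappa_n\sin\beta.
\]
Hence the signed distance from the line of this edge, positive outside $S_n$, is
\begin{equation}\label{e:dm}
d_m(x+iy)=(y+\kappa_n)\sin\beta-x\cos\beta-h(\beta),\qquad\beta=\frac{\pi(m+1)}n.
\end{equation}

\begin{proposition}\label{p:shift}
If $x+iy\in\cC$ and $y\ge0$, then $x+i\max\{y-\kappa_n,0\}\in S_n$.
\end{proposition}

\begin{proof}
We have $x\in[0,1]\subseteq S_n$. By~\eqref{e:dm}, the point $x+i(y-\kappa_n)$ lies on or below the line of every upper edge of $S_n$.
\end{proof}

\section{Two lemmas on eigenvectors}\label{s:eigvec}

For $z,w\in\C$, let $\ip zw=\Ree(\bar zw)$ and $z\wedge w=\Imm(\bar zw)$. For a Laplacian matrix $L=(\ell_{kj})$, put $a_{kj}=-\ell_{kj}$ if $j\ne k$, and $a_{kk}=0$. The equation $Lv=\lambda v$ becomes
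\begin{equation}\label{e:row}
\sum_ja_{kj}(v_j-v_k)=-\lambda v_k\qquad\text{for all }k.
\end{equation}

\begin{lemma}\label{l:pair}
Let $v$ be an eigenvector of a Laplacian matrix for the eigenvalue $\lambda=x-iy$, where $y>0$. Then, for all $k,l$,
\begin{equation}\label{e:pair}
y\,|v_l-v_k|^2=\sum_j(a_{lj}-a_{kj})\,(v_l-v_k)\wedge(v_j-v_k).
\end{equation}
In particular, the components of $v$ are not collinear.
\end{lemma}

\begin{proof}
Subtract row $k$ of~\eqref{e:row} from row $l$ and apply $w\wedge\cdot\,$, where $w=v_l-v_k$. Since $w\wedge(v_j-v_l)=w\wedge(v_j-v_k)$ and $w\wedge(-\lambda w)=y|w|^2$, we get~\eqref{e:pair}. Collinear components would all be equal by~\eqref{e:pair}, which forces $\lambda=0$.
\end{proof}

For $b=(b_1,\dots,b_N)$ with $b_j\ge0$, let $\cL(b)$ be the set of Laplacian matrices of order $N$ with $a_{kj}\le b_j$ for all $k,j$. Let $L^{(k)}$ be $L$ with row and column $k$ deleted. The next lemma builds on the zonotope description of eigenvectors in \cite[Section~3]{Che1}. It plays the role of the switching law of~\cite{Che2}, but does not require a simple eigenvalue.

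\begin{lemma}\label{l:tight}
Let $L\in\cL(b)$ and $Lv=\lambda v$, $v\ne0$. Suppose that, for some $k$, the number $\lambda$ is not an eigenvalue of $L^{(k)}$ and $-\lambda v_k$ is an interior point of the zonotope
\begin{equation}\label{e:zono}
\sum_j\bigl[0,\,b_j(v_j-v_k)\bigr].
\end{equation}
Then every $\lambda'$ sufficiently close to $\lambda$ is an eigenvalue of a matrix in $\cL(b)$.
\end{lemma}

\begin{proof}
Put $v'_k=v_k$ and determine the other components of $v'$ from the rows $j\ne k$ of $Lv'=\lambda'v'$. Since $L^{(k)}-\lambda I$ is invertible, this is possible for $\lambda'$ near $\lambda$, and $v'\to v$ as $\lambda'\to\lambda$. Hence, for $\lambda'$ close enough to $\lambda$, we have $v'\ne0$ and $-\lambda'v'_k\in\sum_j[0,b_j(v'_j-v'_k)]$. We can therefore choose a new row $k$, within the bounds $b_j$, that satisfies~\eqref{e:row} for $\lambda'$ and $v'$.
\end{proof}

\section{A rolling disk: the cycloid bound for all orders}\label{s:cycloid}

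It is convenient to work with all Laplacian matrices and to measure their size by
\[
M(L)=\sum_j\max_ka_{kj}.
\]
A standardized Laplacian has $M(L)\le1$. The advantage of $M$ is that it allows us to discard components of an eigenvector that are not vertices of their convex hull, as in the invariant-polygon method of~\cite{DD,Kar}.

\begin{lemma}\label{l:convex}
Let $\lambda=x-iy$, $y>0$, be an eigenvalue of a Laplacian matrix $L_0$. There are a Laplacian matrix $L$ of some order $N$, with $M(L)\le M(L_0)$, and a vector $v$ with $Lv=\lambda v$ such that
\begin{enumerate}
\item[\textup{(i)}] $v_1,\dots,v_N$ are the distinct vertices of a convex polygon, in counterclockwise order;
\item[\textup{(ii)}] $a_{j+1,j}\le a_{j+2,j}\le\dots\le a_{j+N-1,j}$ for every $j$, with indices modulo $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the Laplacian matrices that have the eigenvalue $\lambda$ and whose order is at most that of $L_0$. By compactness, $M$ attains its minimum on them. Let $L$ be a minimizer of the least order $N$, let $v$ be any eigenvector for $\lambda$, and put $b_j=\max_ka_{kj}$. By Lemma~\ref{l:pair}, $N\ge3$.

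Suppose that $v_l$ is a convex combination $\sum_{j\ne l}t_jv_j$. Delete the index $l$ and replace each remaining $a_{kj}$, $k\ne j$, by $a_{kj}+t_ja_{kl}$. This preserves~\eqref{e:row}, leaves a nonzero vector, and does not increase $M$, contrary to the choice of $N$. So (i) holds after renumbering. Also $b_j>0$ for every $j$, since otherwise the index $j$ could simply be deleted.

Next, $\lambda$ is not an eigenvalue of any $L^{(k)}$. Otherwise, replacing row $k$ by zero gives another minimizer $L'$ of order $N$, with an eigenvector $v'$ for $\lambda$ such that $v'_k=0$. By the preceding paragraph, $0$ is a vertex of $\Pi=\conv\{v'_j\}$. But $e^{-tL'}$ is stochastic for $t\ge0$, so $e^{-t\lambda}\Pi\subseteq\Pi$. For $t=\pi/y$ the factor $e^{-t\lambda}$ is negative. Thus $0$ lies strictly between two points of $\Pi$, a contradiction.

It follows that $-\lambda v_k$ lies on the boundary of the zonotope~\eqref{e:zono} for every $k$. Indeed, otherwise Lemma~\ref{l:tight} gives a matrix in $\cL(b)$ with an eigenvalue $(1+\varepsilon)\lambda$, $\varepsilon>0$, and dividing it by $1+\varepsilon$ contradicts the minimality of $M(L)$.

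So $-\lambda v_k$ lies on an edge of~\eqref{e:zono}, parallel to $v_l-v_k$ for some $l\ne k$. This means that $a_{kj}=b_j$ for all $v_j$ strictly on one side of the line through $v_k$ and $v_l$, and $a_{kj}=0$ for all $v_j$ strictly on the other side. If the first side were the one where $(v_l-v_k)\wedge(v_j-v_k)>0$, then no term of the sum in~\eqref{e:pair} would be positive. Hence the first side is the one containing $v_{k+1},\dots,v_{l-1}$, and
\[
\bigl(a_{kj}/b_j\bigr)_{j=k+1,\dots,k+N-1}=(1,\dots,1,\tau_k,0,\dots,0),\qquad0\le\tau_k\le1,
\]
where either run may be empty.

Consequently, on the indices $j\ne k,k+1$, one of the rows $k$ and $k+1$ dominates the other entrywise. For these $j$ we have $(v_{k+1}-v_k)\wedge(v_j-v_k)>0$. By~\eqref{e:pair} with $l=k+1$, the larger row is row $k+1$. This is (ii).
\end{proof}

Let $B$ be an intersection of finitely many closed disks of radius $2$, with nonempty interior. Parametrize $\partial B$ counterclockwise by arc length as $z(s)$. Away from the corners, $\nu(s)=-iz'(s)$ is the outward unit normal, and $z-2\nu$ is the center of the circular arc containing $z$.

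\begin{lemma}\label{l:arc}
Let $w\in\C$ be within distance $2$ of every point of $B$. Define real functions $\xi,\eta$ on $\partial B$ by $w-(z-2\nu)=(\eta-i\xi)\nu$. Then $\eta\ge0$, and for every arc $I\subseteq\partial B$ and $0<\beta\le\frac\pi2$,
\[
\int_I(\xi\sin\beta-\eta\cos\beta)\,ds\le2\pi h(\beta).
\]
\end{lemma}

\begin{proof}
By continuity we may assume $\beta<\frac\pi2$. Write $|w-z|=2\cos\vartheta$ with $0\le\vartheta\le\frac\pi2$, and put
\[
E=2-\tfrac12|w-z|^2=2\sin^2\vartheta.
\]
Since $w-z=(\eta-2-i\xi)\nu$, we have
\[
E'(s)=\ip{w-z}{i\nu}=-\xi,\qquad\xi^2+(2-\eta)^2=4\cos^2\vartheta.
\]
The second equation gives $\eta\ge0$. By the Cauchy--Schwarz inequality, it also gives $|\xi|\sin\vartheta+(2-\eta)\cos\vartheta\le2\cos\vartheta$, that is, $|\xi|\sin\vartheta\le\eta\cos\vartheta$. Hence $\eta\ge\xi\tan\min\{\vartheta,\beta\}$, and
\[
\xi\sin\beta-\eta\cos\beta\le-K(E)E',\qquad\text{where}\quad
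K(E)=\sin\beta-\cos\beta\,\tan\min\{\vartheta,\beta\}.
\]
The function $K$ is continuous and nonnegative on $[0,2]$. The integral of $-K(E)E'$ over $I$ is a difference of two values of a primitive of $K$, so it is at most
\[
\int_0^2K(E)\,dE=\int_0^\beta4\sin\vartheta\,\sin(\beta-\vartheta)\,d\vartheta=2(\sin\beta-\beta\cos\beta).\qedhere
\]
\end{proof}

\begin{theorem}[cycloid bound]\label{t:cycloid}
Every nonreal eigenvalue $\lambda$ of a Laplacian matrix $L$ satisfies
\begin{equation}\label{e:cyc}
\varphi_\beta(\lambda)<M(L)\,h(\beta),\qquad0<\beta\le\frac\pi2.
\end{equation}
Consequently, $\Lambda_n\subseteq\inter\cC\cup\{0,1\}$ for every $n$.
\end{theorem}

\begin{proof}
We may assume that $\lambda=x-iy$ with $y>0$, and that $L$ and $v$ are as in Lemma~\ref{l:convex}. Put $b_j=\max_ka_{kj}$.

Let $r$ be the radius of the smallest disk containing all $v_j$, and let
\[
B_t=\{z:|z-tv_j|\le2\text{ for all }j\},\qquad0\le t\le2/r.
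\]
These sets are parallel sections of a compact convex subset of $\C\times\mathbb R$. So they depend continuously on $t$, and so do their perimeters. The perimeter is $4\pi$ at $t=0$ and $0$ at $t=2/r$. After rescaling $v$, we may therefore assume that $B=\{z:|z-v_j|\le2\text{ for all }j\}$ has perimeter $2\pi$. Then $B$ has nonempty interior. It is bounded by arcs of radius $2$, so it is not a unit disk. By the isoperimetric inequality, its area $|B|$ is less than $\pi$.

Let $v_{k(s)}=z-2\nu$ be the center of the arc containing $z(s)$. Let $\xi_j,\eta_j$ be the functions of Lemma~\ref{l:arc} for $w=v_j$. Row $k(s)$ of~\eqref{e:row}, multiplied by $\bar\nu$, reads
\[
\sum_ja_{k(s),j}\,(\eta_j-i\xi_j)=\lambda\,(2-z\bar\nu).
\]
Since $\oint z\bar\nu\,ds=2|B|$, the right-hand side integrates to $\lambda(4\pi-2|B|)$. Separating real and imaginary parts, we obtain
\begin{equation}\label{e:avg}
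\bigl(4\pi-2|B|\bigr)\,\varphi_\beta(\lambda)=\sum_j\oint a_{k(s),j}\,(\xi_j\sin\beta-\eta_j\cos\beta)\,ds.
\end{equation}

Because all $\eta_j$ are nonnegative, $v_{k(s)}$ minimizes $\ip{v_j}{\nu(s)}$ over the vertices of the polygon. The normal $\nu(s)$ makes one monotone turn, so $k(s)$ goes once around the polygon, possibly skipping vertices. By Lemma~\ref{l:convex}(ii), for each $\tau\ge0$ the indices $k$ with $a_{kj}>\tau$ form a cyclic interval. Hence $I_{j,\tau}=\{s:a_{k(s),j}>\tau\}$ is, up to finitely many points, an arc of $\partial B$, possibly empty or full. Since
\[
a_{k(s),j}=\int_0^{b_j}\mathbf 1_{I_{j,\tau}}(s)\,d\tau,
\]
Lemma~\ref{l:arc} bounds the $j$th term of~\eqref{e:avg} by $2\pi h(\beta)b_j$. The whole sum is thus at most $2\pi h(\beta)M(L)$, a positive number. As $4\pi-2|B|>2\pi$, this proves~\eqref{e:cyc}.

Now let $\lambda\in\Lambda_n\setminus\{0,1\}$. By~\eqref{e:known}, $0<\Ree\lambda<1$. This settles the real case, and gives $\varphi_\beta(\lambda)<h(\beta)$ for $\beta=0$ and $\beta=\pi$. For nonreal $\lambda$, apply~\eqref{e:cyc} to $\lambda$ and to $1-\lambda\in\Lambda_n$, and use
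\[
\varphi_\beta(\lambda)-h(\beta)=\varphi_{\pi-\beta}(1-\lambda)-h(\pi-\beta).
\]
We get $\varphi_\beta(\lambda)<h(\beta)$ for $0<\beta<\pi$ as well, so $\lambda\in\inter\cC$.
\end{proof}

\begin{corollary}\label{c:limit}
For every $n$, both $d_H(\Lambda_n,\cC)$ and $d_H(\Lambda_n,S_n)$ are at most $\kappa_n$. Moreover,
\[
\bigcup_n\Lambda_n=\bigcup_nS_n=\inter\cC\cup\{0,1\}.
\]
\end{corollary}

\begin{proof}
We have $S_n\subseteq\Lambda_n\subseteq\cC$, and by Proposition~\ref{p:shift} every point of $\cC$ is within $\kappa_n$ of $S_n$. If $x+iy\in\inter\cC$, then $x+i(|y|+\kappa_n)\in\cC$ for large $n$, so $x+iy\in S_n$ by the same proposition. The opposite inclusions follow from Theorem~\ref{t:cycloid}.
\end{proof}

\section{Halving lines: the horizontal edges for all even $n$}\label{s:horizontal}

In this section $n=2p$. The reduction in Lemma~\ref{l:convex} changes the order and the bounds on the entries, so we cannot use it here and must allow arbitrary configurations of points. For $v_1,\dots,v_n\in\C$, not necessarily distinct, put
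\[
H(u)=\min_{z\in\C}\sum_j|\ip{v_j-z}u|,\qquad u\in\C.
\]
The minimum is attained when $\ip zu$ is a median of the numbers $\ip{v_j}u$. Thus $H(u)$ is the sum of the $p$ largest of these numbers minus the sum of the $p$ smallest.

The next lemma adapts three known facts about halving lines: the description of the $k$-set polygon~\cite{EVW}, Lov\'asz's alternation lemma~\cite{Lov}, and the decomposition into chains used by Dey~\cite{Dey}. The usual chains are defined by one reference direction, whereas we let each point have its own. We write $\cone(u,\gamma)$ for the set of nonnegative linear combinations of $u$ and $\gamma$.

\begin{lemma}\label{l:trails}
Let $v_1,\dots,v_n\in\C$, and let $\gamma_1,\dots,\gamma_n$ be unit vectors. There are a graph $G$ on $\{1,\dots,n\}$, unit vectors $u_{kl}=-u_{lk}$ for its edges $kl$, and a partition of its edges into $p$ open trails and some closed trails, such that
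\begin{enumerate}
\item[\textup{(a)}] $i(v_l-v_k)=|v_l-v_k|\,u_{kl}$ for every edge $kl$;
\item[\textup{(b)}] $\sum_j|\ip{v_j-v_k}{u_{kl}}|=H(u_{kl})$ for every edge $kl$;
\item[\textup{(c)}] $H(u)=\sum_{e\in G}|\ip{w_e}u|$ for all $u$, where $w_e=\pm(v_l-v_k)$ for $e=kl$;
\item[\textup{(d)}] if a trail, traversed in either direction, uses the edges $jk$ and $kl$ consecutively, then $u_{jk}=-\gamma_k$ or $u_{kl}\in\cone(u_{jk},\gamma_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
First suppose that the points are distinct, no two segments joining them are parallel, and no such segment is perpendicular to any $\gamma_k$. Let $kl$ be an edge if the line through $v_k$ and $v_l$ has $p-1$ points on each side, and define $u_{kl}$ by (a). Then $\ip{v_k}{u_{kl}}$ is a median, which gives (b).

Let the unit vector $u$ turn counterclockwise. When it passes $u_{kl}$, the number $\ip{v_l-v_k}u$ changes from positive to negative. We have $H(u)=\ip{V(u)}u$, where $V(u)$ is the sum of the $p$ points that are highest in the direction $u$, minus the sum of the others. The vector $V(u)$ changes only at the $u_{kl}$, where it jumps by $-2(v_l-v_k)$. The vector $\sum_e\sign\ip{w_e}u\,w_e$ has the same jumps. Both are odd in $u$, so they are equal. This proves (c).

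Fix $k$, and let $N(u)$ be the number of $j$ with $\ip{v_j-v_k}u>0$. As $u$ turns, $N$ changes in unit steps. It drops from $p$ to $p-1$ exactly at the \emph{outgoing} vectors $u_{kl}$, and rises from $p-1$ to $p$ exactly at the \emph{incoming} vectors $u_{jk}$. So the two kinds alternate. The counterclockwise half-circle from $-\gamma_k$ to $\gamma_k$ contains one such vector for each edge at $k$. Their number is odd, since $N(\gamma_k)+N(-\gamma_k)=2p-1$.

On this half-circle, pair each incoming vector with the outgoing vector that immediately follows it, if there is one. This pairs all edges at $k$ except one. If $u_{jk}$ is paired with $u_{kl}$, then $u_{kl}\in\cone(u_{jk},\gamma_k)$. Also $u_{jk}\in\cone(-\gamma_k,u_{kl})$, that is, $u_{kj}\in\cone(u_{lk},\gamma_k)$. Joining paired edges at all vertices therefore produces trails satisfying (d) in both directions. Each vertex supplies exactly one end of a trail, so there are $p$ open trails.

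In the general case, approximate the points by configurations of the above kind. Pass to a subsequence along which the graph and the trails are constant and all $u_{kl}$ converge. Properties (a)--(c) pass to the limit. So does the condition $u_{kl}\in\cone(u_{jk},\gamma_k)$, unless the limit of $u_{jk}$ is $-\gamma_k$.
\end{proof}

\begin{theorem}[horizontal edges]\label{t:horizontal}
For every even $n$,
\[
\max_{\lambda\in\Lambda_n}|\Imm\lambda|=\frac1n\cot\frac\pi n.
\]
\end{theorem}

\begin{proof}
The value is attained at $\lambda_{n/2}$, and the case $n=2$ follows from~\eqref{e:known}. Let $n\ge4$. Choose $\lambda=x-iy\in\Lambda_n$ with $y$ maximal, put $Y=ny$, and suppose that $Y>\cot\frac\pi n$. Let $L$ be a standardized Laplacian with an eigenvector $v$ for $\lambda$. By Lemma~\ref{l:pair}, $H(u)>0$ for $u\ne0$.

\smallskip\noindent\emph{Step 1: the directions $\gamma_k$.}
The function $\frac1t-\cot t$ increases on $(0,\frac\pi4]$, and $\frac4\pi-1<\frac1\pi$. Hence
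\[
\frac12\cot\frac\pi{2(n-1)}<\frac{n-1}\pi<\cot\frac\pi n<Y.
\]
By Pick's inequality, $\lambda$ is not an eigenvalue of any $L^{(k)}$. Since $\lambda\in\partial\Lambda_n$, Lemma~\ref{l:tight} shows that $-\lambda v_k$ lies on the boundary of~\eqref{e:zono}, with $b_j=\frac1n$, for every $k$.

Put $T(z)=n(1-2\lambda)z-\sum_jv_j$. By~\eqref{e:row},
\begin{equation}\label{e:T}
T(v_k)=\sum_j(2na_{kj}-1)(v_j-v_k),\qquad|2na_{kj}-1|\le1.
\end{equation}
So $T(v_k)$ is a boundary point of $\sum_j[-(v_j-v_k),\,v_j-v_k]$, a homothetic copy of~\eqref{e:zono}. Let $\gamma_k$ be an outward unit normal of this zonotope at $T(v_k)$. We choose equal normals for equal components and write $\gamma_k=\gamma(v_k)$. Then
\begin{equation}\label{e:T1}
\ip{T(v_k)}{\gamma_k}=\sum_j|\ip{v_j-v_k}{\gamma_k}|\ge H(\gamma_k).
\end{equation}
Apply Lemma~\ref{l:trails} with these $\gamma_k$. For every edge $kl$, in either orientation, we have
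\begin{equation}\label{e:T2}
|\ip{T(v_k)}{u_{kl}}|\le H(u_{kl}),\qquad
\ip{T(v_l)-T(v_k)}{u_{kl}}=2Y|v_l-v_k|.
\end{equation}
The first relation follows from \eqref{e:T} and (b), and the second from (a) and $\Imm\bigl(n(1-2\lambda)\bigr)=2Y$.

\smallskip\noindent\emph{Step 2: passing from one edge to the next.}
Orient a trail and omit its edges with $w_e=0$. There remain points $z_0,\dots,z_r$, nonzero steps $w_a=z_a-z_{a-1}$, and normals $u_a=iw_a/|w_a|$. For a closed trail, the index $a$ is cyclic. Consider two consecutive steps $w_a,w_{a+1}$ and put $\gamma=\gamma(z_a)$. If $u_a\ne-\gamma$, then $\cone(u_a,\gamma)$ does not contain $-\gamma$. Applying (d) repeatedly along the omitted edges, we then get $u_{a+1}\in\cone(u_a,\gamma)$.

Let $F$ be any function of the form
\[
F(u)=\ip{T(z_a)}u+\sum_{e\in G}\varepsilon_e|\ip{w_e}u|,\qquad-1\le\varepsilon_e\le1.
\]
It is positively homogeneous. By the triangle inequality, (c), and~\eqref{e:T1},
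\[
F(u+s\gamma)-F(u)\ge s\bigl(\ip{T(z_a)}\gamma-H(\gamma)\bigr)\ge0\qquad\text{for }s\ge0.
\]
In particular, $F(-\gamma)\le F(0)=0$. So if $F(u_a)>0$, then $u_a\ne-\gamma$ and $F\ge0$ on $\cone(u_a,\gamma)$. Thus
\begin{equation}\label{e:junction}
F(u_a)>0\quad\Longrightarrow\quad F(u_{a+1})\ge0.
\end{equation}

\smallskip\noindent\emph{Step 3: closed trails have no nonzero steps.}
Otherwise, put
\[
t_a^-=\frac{\ip{T(z_{a-1})}{u_a}}{H(u_a)},\qquad t_a^+=\frac{\ip{T(z_a)}{u_a}}{H(u_a)}.
\]
By~\eqref{e:T2}, $-1\le t_a^-<t_a^+\le1$. For $-1\le t<t_a^+$, applying~\eqref{e:junction} to $F(u)=\ip{T(z_a)}u-tH(u)$ gives $t_{a+1}^-\ge t$. Hence $t_{a+1}^-\ge t_a^+>t_a^-$ for all $a$, which is impossible on a cycle.

\smallskip\noindent\emph{Step 4: an inequality for each open trail.}
Fix an open trail with $r\ge1$. Let $H_0(u)$ be the sum of $|\ip{w_e}u|$ over the edges $e$ outside this trail. We claim that all $H_0(u_a)$ are positive and
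\begin{equation}\label{e:trail}
\sum_{a=1}^r\frac{Y|w_a|}{H_0(u_a)}\le1.
\end{equation}
If not, there are numbers $-1=t_0\le t_1\le\dots\le t_r=1$ with $(t_a-t_{a-1})H_0(u_a)<2Y|w_a|$ for all $a$. For $0\le a\le r$, define
\[
F_a(u)=\ip{T(z_a)}u-t_aH_0(u)-\sum_{1\le j\le a}|\ip{w_j}u|+\sum_{a<j\le r}|\ip{w_j}u|.
\]
These functions have the form considered in Step~2. By (c) and~\eqref{e:T2},
\[
F_0(u_1)=\ip{T(z_0)}{u_1}+H(u_1)\ge0,\qquad F_r(u_r)=\ip{T(z_r)}{u_r}-H(u_r)\le0.
\]
Since $\ip{w_a}{u_a}=0$, we also have
\[
F_a(u_a)-F_{a-1}(u_a)=2Y|w_a|-(t_a-t_{a-1})H_0(u_a)>0.
\]
Hence $F_{a-1}(u_a)\ge0$ implies $F_a(u_a)>0$, which for $a<r$ implies $F_a(u_{a+1})\ge0$ by~\eqref{e:junction}. Induction gives $F_r(u_r)>0$, a contradiction. This proves the claim.

Let $\ell_c=\sum_{e\in c}|w_e|$ be the length of the open trail $c$. By~\eqref{e:trail} and the Cauchy--Schwarz inequality,
\begin{equation}\label{e:length}
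Y\ell_c^2\le\sum_{a=1}^r|w_a|H_0(u_a)=\sum_{e\in c}\sum_{e'\notin c}|w_e\wedge w_{e'}|.
\end{equation}
This also holds when $\ell_c=0$. By Step~3, only edges $e'$ of open trails contribute.

\smallskip\noindent\emph{Step 5: Pick's inequality in order $p$.}
Independently for each open trail with $\ell_c>0$, choose an edge $e\in c$ with probability $|w_e|/\ell_c$ and put $W_c=\ell_cw_e/|w_e|$. If $\ell_c=0$, put $W_c=0$. The right-hand side of~\eqref{e:length} is the expectation of $\sum_{c'}|W_c\wedge W_{c'}|$. So some outcome $W\in\C^p$ satisfies
\[
Y\sum_c|W_c|^2\le\sum_{c,c'}|W_c\wedge W_{c'}|=|W^*SW|,\qquad S=\bigl(\sign(W_c\wedge W_{c'})\bigr)_{c,c'}.
\]
Here $W\ne0$, since $H\not\equiv0$. The matrix $S$ is real and skew-symmetric of order $p$, with entries in $\{0,\pm1\}$. Its operator norm is the largest modulus of its purely imaginary eigenvalues, which is at most $\cot\frac\pi{2p}$ by Pick's inequality. Thus $Y\le\cot\frac\pi n$, contrary to our assumption.
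\end{proof}

\begin{corollary}\label{c:edges}
\textup{(i)} For $n\ge3$, an edge of $S_n$ is contained in $\partial\Lambda_n$ if and only if it is horizontal or incident to $0$ or $1$.

\textup{(ii)} $\Lambda_4=S_4$.

\textup{(iii)} For even $n$, $d_H(\Lambda_n,\cC)=\kappa_n$. For odd $n$, $\kappa_{2n}\le d_H(\Lambda_n,\cC)\le\kappa_n$.
\end{corollary}

\begin{proof}
(i) The horizontal edges lie on $\partial\Lambda_n$ by Theorem~\ref{t:horizontal}, and those incident to $0$ or $1$ by~\eqref{e:known}. Every other edge contains interior points of $\Lambda_n$ by \cite[Corollary~16 and Remark~9]{Che1}.

(ii) The hexagon $S_4$ is given by $|y|\le\min\{x,1-x,\frac14\}$. These inequalities hold on $\Lambda_4$ by~\eqref{e:known} and Theorem~\ref{t:horizontal}.

(iii) The upper bounds are in Corollary~\ref{c:limit}. For the lower bounds, note that $\frac12+\frac i\pi\in\cC$. The imaginary parts in $\Lambda_n$ are at most $\frac1\pi-\kappa_n$ for even $n$, and at most $\frac1\pi-\kappa_{2n}$ for all $n$ by Pick's inequality.
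\end{proof}

Part (ii) is the theorem of Liu~\cite{Liu} and Marshall~\cite{Mar}; only its proof is new.

\section{The size of the violation}\label{s:size}

Let $e_{n,m}=\max_{\lambda\in\Lambda_n}d_m(\lambda)$ be the largest excess beyond the line of the edge $[\lambda_m,\lambda_{m+1}]$. For the lower bound below we use the chord perturbations of \cite[Section~5]{Che1}. We keep the period of the chord weights fixed as $n$ grows, so that the size of the perturbation can be chosen independently of $n$.

\begin{theorem}[order of the violation]\label{t:size}
For all $0\le m\le n-2$, we have $e_{n,m}\le\kappa_n\sin\frac{\pi(m+1)}n$. For every fixed $m\ge1$,
\[
0<\liminf_{n\to\infty}n^3e_{n,m}\le\limsup_{n\to\infty}n^3e_{n,m}\le\frac{\pi^2(m+1)}3.
\]
\end{theorem}

\begin{proof}
The upper bounds follow from~\eqref{e:dm}, Theorem~\ref{t:cycloid}, and $\kappa_n\sim\pi/(3n^2)$.

For the lower bound, put $p=m+1$. Let $q\ge3$ be an integer to be chosen, and let $\sigma=2\pi/q$. Consider the operator
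\begin{equation}\label{e:Lt}
(L_tv)_k=\sum_{s=1}^m(v_k-v_{k+s})+t\,(1+\cos\sigma k)(v_k-v_{k+p})
\end{equation}
on sequences indexed by $\mathbb Z$. With $f_\theta=(e^{-i\theta k})_k$, $A(\theta)=\sum_{s=1}^m(1-e^{-is\theta})$, and $B(\theta)=1-e^{-ip\theta}$, we have
\[
L_tf_\theta=\bigl(A(\theta)+tB(\theta)\bigr)f_\theta+\tfrac t2B(\theta)\bigl(f_{\theta+\sigma}+f_{\theta-\sigma}\bigr).
\]
So $L_t$ acts on the span of the $f_{\theta+j\sigma}$, $0\le j<q$, by a matrix analytic in $(\theta,t)$. At $(0,0)$ this matrix is diagonal, and its diagonal entry $A(j\sigma)$ vanishes only for $j=0$. The simple eigenvalue $0$ therefore continues to an eigenvalue $\rho(\theta,t)$ analytic near $(0,0)$. The second-order perturbation formula gives
\begin{equation}\label{e:rho}
\rho(\theta,t)=A(\theta)+tB(\theta)+\frac{t^2}4B(\theta)R(\theta)+O(t^3),\qquad
R(\theta)=\sum_\pm\frac{B(\theta\pm\sigma)}{A(\theta)-A(\theta\pm\sigma)}.
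\end{equation}
For real $t$, the operator $L_t$ is real and annihilates constants. Hence $\rho(0,t)=0$ and $\rho(-\theta,t)=\overline{\rho(\theta,t)}$ for real $\theta$, so that
\[
\rho(\theta,t)=i\,b(t)\,\theta+D(t)\,\theta^2+O(\theta^3)
\]
with real $b(t)$ and $D(t)$. Likewise, $R(\theta)=R_0+iR_1\theta+O(\theta^2)$ with real $R_0,R_1$.

Put $J(t)=\frac p2b(t)-D(t)$. Real multiples of $B(\theta)=ip\theta+\frac{p^2}2\theta^2+O(\theta^3)$ contribute nothing to $J$. Since $BR=R_0B-pR_1\theta^2+O(\theta^3)$, equation~\eqref{e:rho} yields
\[
J(t)-J(0)=\frac{pR_1}4\,t^2+O(t^3).
\]

We now choose $q$. As $A'(0)\ne0$, Taylor expansion in $\sigma$ shows that $R\to BA''/(A')^2-2B'/A'$ when $q\to\infty$, uniformly in a complex neighborhood of $\theta=0$. At $\theta=0$ we have
\[
A'=\frac{imp}2,\qquad A''=\frac{mp(2p-1)}6,\qquad B=0,\qquad B'=ip,\qquad B''=p^2.
\]
Therefore
\[
iR_1=R'(0)\longrightarrow\frac{3B'A''}{(A')^2}-\frac{2B''}{A'}=-\frac{2i(2p-1)}m+\frac{4ip}m=\frac{2i}m.
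\]
Fix $q$ with $R_1>0$, and then fix a small $t\in(0,\frac12]$ with $J(t)>J(0)$. Neither choice depends on $n$.

For large $n$, let $N=q\lfloor n/q\rfloor$. On $N$-periodic sequences, \eqref{e:Lt} is the Laplacian of a digraph on $N$ vertices with arc weights at most $1$. The sequences $f_{2\pi/N+j\sigma}$ are $N$-periodic. Adding $n-N$ isolated vertices, we see that $\lambda=\frac1n\rho(2\pi/N,t)\in\Lambda_n$.

Put $\alpha=2\pi/n$ and $\beta=p\alpha/2$. Since $2\pi/N=\alpha+O(n^{-2})$,
\[
n\bigl(\Imm\lambda\,\sin\beta-\Ree\lambda\,\cos\beta\bigr)=J(t)\,\alpha^2+O(n^{-3}).
\]
The same formula holds for $\lambda_m=\frac1nA(\alpha)$, with $J(0)$ in place of $J(t)$. Subtracting gives
\[
d_m(\lambda)=\frac{4\pi^2\bigl(J(t)-J(0)\bigr)}{n^3}+O(n^{-4}).\qedhere
\]
\end{proof}

\section{Open questions}

Corollary~\ref{c:limit} and Theorem~\ref{t:size} give $c\,n^{-3}\le d_H(\Lambda_n,S_n)\le\kappa_n$ for some $c>0$ and all large $n$. We have not closed this gap, which comes from the edges whose index grows with $n$.

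\begin{question}
Is $e_{n,m}=O(n^{-3})$ uniformly in $m$?
\end{question}

For even $n$, Theorem~\ref{t:horizontal} places the vertices $\lambda_{n/2-1}$ and $\lambda_{n/2}$ on $\partial\Lambda_n$.

\begin{question}
Does every vertex of $S_n$ lie on $\partial\Lambda_n$?
\end{question}

\end{document}
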